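\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Hamiltonian nonisospectral hierarchies]{Hamiltonian nonisospectral hierarchies associated with $\mathfrak{sp}(2N)$ and arbitrary simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
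We construct nonisospectral hierarchies in $(1+1)$ and $(2+1)$ dimensions on the loop algebra of an arbitrary complex simple Lie algebra, and study when they are Hamiltonian. The equations are nonlocal, and the answer depends on the integration constants in $\partial^{-1}$. We fix these constants by a skew solution $R$ of the modified classical Yang--Baxter equation. A flow is then Hamiltonian if and only if its spectral parameter moves along a divergence-free vector field of the $(\lambda,y)$-plane and its initial values of positive degree commute with $R$. The Hamiltonians are given by a trace identity and close under the Poisson bracket. The Yang--Baxter equation is also shown to be necessary. For $\mathfrak{sp}(2N)$ we obtain $N$ commuting series of Hamiltonians, and a Hamiltonian $(2+1)$-dimensional hierarchy for every polynomial law $\lambda_t=f(\lambda)$. The case $N=3$ corrects and extends results of Bi, Yuan, Ruan and Zhang.
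\end{abstract}
\maketitle

\section{Introduction}
A soliton equation is usually described in two ways. Its Lax pair makes it solvable, and its Hamiltonian form turns symmetries into conservation laws. For isospectral problems on loop algebras, the Tu scheme leads from the first description to the second through the trace identity \cite{Tu}. Equations with variable coefficients, such as those for waves in inhomogeneous media, require a moving spectral parameter \cite{CD,BZM}, and their Hamiltonian theory is less complete. In Ref.~\cite{FK}, Fordy and Kulish attached local isospectral hierarchies to simple Lie algebras. In Ref.~\cite{TU}, Terng and Uhlenbeck studied the additional nonlocal flows that appear when the leading matrix has multiple eigenvalues. They found that these flows form a Poisson action which is not symplectic. In Ref.~\cite{BMS}, B{\l}aszak et al.\ treated the nonisospectral AKNS flows as master symmetries, whose Hamiltonian operator changes from flow to flow. In $(2+1)$ dimensions, Lax pairs, symmetries and solutions of the breaking soliton equations were obtained in Refs.~\cite{Bog,St,LZ,KIT}. In Ref.~\cite{BYRZ}, Bi, Yuan, Ruan and Zhang constructed nonlocal nonisospectral hierarchies on $\mathfrak{sp}(6)$ with three independent initial values $\alpha,\beta,\gamma$, and assigned Hamiltonians to them by the trace identity. A version for a color Lie algebra followed in Ref.~\cite{YBRZ}. Most recently, in Ref.~\cite{Zh}, Zhang derived a variational defect formula for color Lie algebras. He showed that translation of $\lambda$ gives Hamiltonian deformations of the local flows, while dilation does not preserve the first Poisson operator.

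Our starting point is the nonisospectral problem
\begin{equation}\label{lax}
\begin{cases}
\phi_x=U\phi,\qquad U=\lambda A+Q,\\
\phi_t+g\phi_y=V^{\geq}\phi,\\
\lambda_t+g\lambda_y=f,
\end{cases}
\end{equation}
where $A$ is a semisimple element of a simple Lie algebra and $f,g$ are polynomials in $\lambda,y$. Put $v=f\partial_\lambda+g\partial_y$. One solves the stationary equation $V_x=v(U)+[U,V]$ in Laurent series, with initial values $B$ commuting with $A$, and takes the polynomial part $V^{\geq}$. This gives a hierarchy $Q_t=JP$ with $J=\ad A$. The trace identity is then used to write $P$ as a gradient. Its usual derivation discards total $x$-derivatives, which is not permitted when $V$ contains terms with $\partial^{-1}$. We keep the boundary terms, and describe the integration constants in $\partial^{-1}$ by a linear operator $R$ on the centralizer of $A$. The results are as follows.
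\begin{enumerate}
\item Let $R$ be a skew solution of the modified classical Yang--Baxter equation. All flows $\xi=(B,v)$ with $f_\lambda+g_y=0$ and $[R,\ad B]=0$ are Hamiltonian for the one operator $J$. Their Hamiltonians obey a trace identity and satisfy $\{H_\xi,H_\eta\}=H_{[\xi,\eta]}$ (Theorems \ref{T1} and \ref{T2}).
\item The condition on $v$ is necessary, and so is the condition on $B$ apart from its constant term in $\lambda$. A single Hamiltonian flow with $\deg_\lambda g\geq2$ forces $R$ to be a skew solution of the Yang--Baxter equation (Theorem \ref{T3}).
\item Every $(1+1)$-dimensional flow with diagonal initial values and $\lambda_t=f(\lambda)\neq0$, of any degree, is the restriction to $y=0$ of a Hamiltonian $(2+1)$-dimensional flow with infinitely many independent integrals in involution (Corollary \ref{C1}).
\end{enumerate}
In particular, suppose that $\partial^{-1}$ has the same meaning in every matrix entry. Then the $n$-th flow of Ref.~\cite{BYRZ}, $n\geq2$, is not Hamiltonian for $J$ unless $\alpha=\beta=\gamma$. We give the choice of $\partial^{-1}$ that repairs this.

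Several ingredients are known. The link between $r$-matrices and subalgebras of the double is due to Semenov-Tian-Shansky \cite{STS}, and such subalgebras serve as boundary conditions in four-dimensional Chern--Simons theory \cite{DLMV}. The effect of boundary terms on the Jacobi identity is discussed in Ref.~\cite{FT}. Our commutator calculation follows the usual one for zero curvature representations \cite{Ma}. The triangular choice of $\partial^{-1}$ was suggested by the commuting Cartan series of the Yangian \cite{Dr}. To our knowledge, the three results above are new.

Throughout, ``Hamiltonian'' refers to the operator $J$, and the equations are regarded as vector fields on the Schwartz space. We do not treat the Cauchy problem, completeness of the integrals, or Hermitian reductions. Section \ref{S2} contains the general theory. Sections \ref{S3} and \ref{S4} apply it to $\mathfrak{sp}(2N)$ and to its generalized form $\mathfrak{Gsp}(2N)$.

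\section{Nonisospectral Integrable Systems on a Simple Lie Algebra}\label{S2}
We treat both dimensions together. In $(1+1)$ dimensions the variable $y$, the polynomial $g$ and all integrations in $y$ are omitted. An integral without a differential is taken over all space variables, and $\res$ denotes the coefficient of $\lambda^{-1}$.

\subsection{Soliton hierarchy associated with $\fg$}
Let $\fg$ be a complex simple Lie algebra with a nondegenerate invariant form $\ip{\cdot}{\cdot}$, and let $A\neq0$ be semisimple. There is an orthogonal decomposition
\[
\fg=\fl\oplus\fm,\qquad \fl=\ker\ad A,\quad \fm=[A,\fg],\quad [\fl,\fm]\subset\fm,
\]
with $\fl$ reductive. Subscripts $\fl,\fm$ denote the projections. The operator $J=\ad A$ is skew and invertible on $\fm$. The subspace $\fm+[\fm,\fm]$ is a nonzero ideal, so it equals $\fg$. Hence
\begin{equation}\label{simple}
\fl=[\fm,\fm]_\fl,\qquad\text{and no nonzero element of $\fl$ commutes with $\fm$.}
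\end{equation}
The potential $Q(x,y)$ is an $\fm$-valued Schwartz function.

For $R\in\operatorname{End}\fl$, let $R^*$ be the adjoint, and put $R_\pm=\frac12(R\pm1)$ and $S=\frac12(R+R^*)$. On $\fl$-valued Schwartz functions define
\begin{equation}\label{inv}
\partial_R^{-1}F=\frac12\Big(\int_{-\infty}^x-\int_x^{\infty}\Big)F\,dx+\frac12R\int_{-\infty}^{\infty}F\,dx .
\end{equation}
Its limits as $x\to\pm\infty$ are $R_\pm\int F\,dx$. The values $R=1,-1,0$ give $\int_{-\infty}^x$, $-\int_x^\infty$ and their mean. We call $R$ an \emph{$r$-matrix} if $R^*=-R$ and
\begin{equation}\label{YB}
[Ra,Rb]-R([Ra,b]+[a,Rb])+[a,b]=0,\qquad a,b\in\fl .
\end{equation}
Equation \eqref{YB} is the expanded form of $R_+[R_-a,R_-b]=R_-[R_+a,R_+b]$. It therefore says that the pairs $(R_-a,R_+a)$ form a subalgebra of $\fl\oplus\fl$. Put
\[
Y(a,b,c)=\ip{[R_+a,R_+b]}{R_+c}-\ip{[R_-a,R_-b]}{R_-c}.
\]
For skew $R$ we have $R_\pm^*=-R_\mp$, so $4Y(a,b,c)$ is the product of $c$ with the left side of \eqref{YB}. Thus a skew $R$ is an $r$-matrix exactly when $Y=0$.

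An $r$-matrix always exists. Take a Cartan subalgebra $\ft\ni A$ of $\fg$ and a triangular decomposition $\fl=\mathfrak n_-\oplus\ft\oplus\mathfrak n_+$. The \emph{standard} $r$-matrix equals $\pm1$ on $\mathfrak n_\pm$ and $0$ on $\ft$, and it commutes with $\ad\ft$. For other solutions see Ref.~\cite{BD}. Until further notice $R$ is arbitrary.

Let $\cS$ be the space of formal series $\sum_{k\leq n}F_k\lambda^k$ with $\fg$-valued Schwartz coefficients. Let $\widehat\cE$ be the Lie algebra of such series $Z$ with smooth coefficients for which $Z_\fm,Z_x\in\cS$ and the limits $Z^\pm$ as $x\to\pm\infty$ have Schwartz coefficients in $y$. Put
\[
\cE=\{Z\in\widehat\cE:\ Z^\pm=R_\pm(Z^+-Z^-)\}=\{Z\in\widehat\cE:\ Z_\fl=\partial_R^{-1}\partial_xZ_\fl\}.
\]
This space does not depend on $Q$. It is closed under brackets if \eqref{YB} holds.

The operator $\nabla=\partial_x-\ad U$ maps $\widehat\cE$ to $\cS$. For $Z\in\cE$, the two components of the equation $\nabla Z=F$ read
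\begin{equation}\label{solve}
Z_\fl=\partial_R^{-1}\big(F_\fl+[Q,Z_\fm]_\fl\big),\qquad
(\lambda-L)Z_\fm=-J^{-1}\big(F_\fm+[Q,\partial_R^{-1}F_\fl]\big),
\end{equation}
where $L$ is the recurrence operator
\begin{equation}\label{L}
Lp=J^{-1}\big(p_x-[Q,p]_\fm-[Q,\partial_R^{-1}[Q,p]_\fl]\big).
\end{equation}
Since $(\lambda-L)^{-1}=\sum_{k\geq0}L^k\lambda^{-k-1}$, \emph{the map $\nabla:\cE\to\cS$ is bijective}. Each coefficient of $Z$ depends polynomially on $Q$.

Now take a pair $\xi=(B,v)$, where
\[
B=\sum_{k\geq0}B_k(y)\lambda^k\in\fl[\lambda,y],\qquad v=f\partial_\lambda+g\partial_y,\qquad
f=\sum_{k\geq0}f_k(y)\lambda^k,\quad g=\sum_{k\geq0}g_k(y)\lambda^k
\]
are polynomial. The coefficients may also depend on $t$, which is a parameter in this section. The stationary zero curvature equation is
\begin{equation}\label{stat}
\nabla V=v(U)=fA+gQ_y .
\end{equation}
It has exactly one solution of the form
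\begin{equation}\label{V}
V_\xi=B+xfA+Z_\xi,\qquad Z_\xi\in\cE,
\end{equation}
because \eqref{stat} is equivalent to $\nabla Z_\xi=gQ_y-[B+xfA,Q]$. By \eqref{solve},
\begin{equation}\label{Zm}
(V_\xi)_\fm=(\lambda-L)^{-1}J^{-1}\big([B+xfA,Q]-gQ_y\big).
\end{equation}
Write $V_\xi=V_\xi^{\geq}+V_\xi^{<}$, where $V_\xi^{\geq}$ is the polynomial part in $\lambda$. The compatibility condition of \eqref{lax} is
\begin{equation}\label{zc}
Q_t=\nabla V_\xi^{\geq}-v(U)=-\nabla V_\xi^{<}.
\end{equation}
The middle expression has no negative powers of $\lambda$ and the last one has no positive powers. Both therefore equal $[A,\res V_\xi]$. We arrive at the Lax hierarchy
\begin{equation}\label{flow}
Q_t=K_\xi=JP_\xi,\qquad
P_\xi=\res(V_\xi)_\fm=\sum_{k\geq0}L^kJ^{-1}\big([B_k+xf_kA,Q]-g_kQ_y\big).
\end{equation}

\subsection{Hamiltonian structure}
A prime denotes the derivative in $Q$ along an $\fm$-valued Schwartz function $w$. The flow \eqref{flow} is Hamiltonian when $P_\xi=\delta H/\delta Q$, that is, $H'[w]=\int\ip{P_\xi}{w}$. This happens exactly when
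\[
C_\xi(w_1,w_2)=\int\big(\ip{P_\xi'[w_1]}{w_2}-\ip{P_\xi'[w_2]}{w_1}\big)
\]
vanishes identically. The Hamiltonian with $H(0)=0$ is then
\begin{equation}\label{H}
H_\xi=\int_0^1\Big(\int\ip{P_\xi(sQ)}{Q}\Big)ds .
\end{equation}

We compute $C_\xi$ with the operator $D=D_\xi=v-\ad V_\xi$. It preserves $\cS$ and $\widehat\cE$, since $[xfA,Z]=xfJZ_\fm\in\cS$. By \eqref{stat} it commutes with $\nabla$. Put
\[
(Z|\tilde Z)=\ip{Z^+}{\tilde Z^+}-\ip{Z^-}{\tilde Z^-},\qquad \dv v=f_\lambda+g_y .
\]
For $Z,\tilde Z\in\widehat\cE$ and $F\in\cS$, invariance of the form and integration by parts give
\begin{gather}
\int\big(\ip{\nabla Z}{\tilde Z}+\ip{Z}{\nabla\tilde Z}\big)=\int(Z|\tilde Z)\,dy,\label{G1}\\
\res\int\big(\ip{DF}{Z}+\ip{F}{DZ}\big)=\res\int v\ip{F}{Z}=-\res\int(\dv v)\ip{F}{Z}.\label{G2}
\end{gather}
From the definition of $\cE$ we also have
\begin{equation}\label{bf}
(Z|\tilde Z)=\ip{S(Z^+-Z^-)}{\tilde Z^+-\tilde Z^-}\qquad\text{for }Z,\tilde Z\in\cE .
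\end{equation}

For $i=1,2$, let $\theta_i\in\cE$ solve $\nabla\theta_i=w_i$, and put $X_i=V_\xi'[w_i]\in\cE$. Differentiating \eqref{stat} gives
\begin{equation}\label{var}
\nabla X_i=v(w_i)+[w_i,V_\xi]=Dw_i .
\end{equation}
We apply \eqref{G1} three times, using $\nabla D\theta_2=Dw_2$ in the last line:
\begin{align*}
\int\ip{X_1}{w_2}&=\int(X_1|\theta_2)\,dy-\int\ip{Dw_1}{\theta_2},\\
\int\ip{X_2}{w_1}&=\int(X_2|\theta_1)\,dy-\int\ip{Dw_2}{\theta_1},\\
\int\ip{Dw_2}{\theta_1}&=\int(D\theta_2|\theta_1)\,dy-\int\ip{D\theta_2}{w_1}.
\end{align*}
The form $C_\xi$ is the residue of the difference of the first two lines. With \eqref{G2} we obtain
\begin{equation}\label{curl}
C_\xi(w_1,w_2)=\res\int(\dv v)\ip{w_1}{\theta_2}
+\res\int\big((X_1|\theta_2)-(X_2|\theta_1)+(D\theta_2|\theta_1)\big)dy .
\end{equation}
This formula holds for all $R$ and all $\xi$.

From here to the end of Section \ref{S23}, let $R$ be an $r$-matrix, and put
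\[
\fh=\{\xi=(B,v):\ \dv v=0,\ [R,\ad B]=0\text{ on }\fl\}.
\]
For $\xi\in\fh$, each of the operators $v$, $\ad(xfA)$, $\ad B$ and $\ad Z_\xi$ preserves $\cE$. The third does so because it commutes with $R$, and the fourth by \eqref{YB}. Hence
\begin{equation}\label{DE}
D_\xi\cE\subset\cE .
\end{equation}
Since $S=0$, all three boundary terms in \eqref{curl} vanish by \eqref{bf}. Therefore $C_\xi=0$.

The same mechanism gives the Jacobi identity for $JL$, whose formal counterpart is a Dirac reduction \cite{DSKV}. Fix a number $\lambda$. For an $\fm$-valued Schwartz function $p$ put $\hat p=p+\partial_R^{-1}[Q,p]_\fl\in\cE$, so that $\nabla\hat p=(JL-\lambda J)p$. The form $\pi(p_1,p_2)=\int\ip{\nabla\hat p_1}{\hat p_2}$ is skew by \eqref{G1} and \eqref{bf}. The variations $\hat p_i'[w]\in\cE$ are $\fl$-valued, while $\nabla\hat p_j$ is $\fm$-valued. By \eqref{G1} they do not contribute to the variation of $\pi$, and so $\pi'[w](p_1,p_2)=-\int\ip{w}{[\hat p_1,\hat p_2]}$. Consequently
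\[
\sum_{\rm cyclic}\pi'[\nabla\hat p_3](p_1,p_2)=-\int\partial_x\ip{\hat p_3}{[\hat p_1,\hat p_2]}=-\int\big(\hat p_3\,\big|\,[\hat p_1,\hat p_2]\big)dy=0,
\]
which is the Jacobi identity for $JL-\lambda J$. Finally, $P_{\lambda\xi}=LP_\xi$ by \eqref{flow}. We have proved the following.

\begin{theorem}\label{T1}
Let $R$ be an $r$-matrix. For every $\xi\in\fh$, the flow \eqref{flow} has the Hamiltonian form $Q_t=J\,\delta H_\xi/\delta Q$. The operators $J$ and $JL$ are compatible Poisson operators. If $\xi$ and $\lambda\xi$ both lie in $\fh$, then
\[
K_{\lambda\xi}=J\frac{\delta H_{\lambda\xi}}{\delta Q}=JL\frac{\delta H_\xi}{\delta Q}.
\]
\end{theorem}

\subsection{Poisson brackets and the trace identity}\label{S23}
For $\xi=(B,v)$ and $\eta=(\tilde B,\tilde v)$, define
\[
[\xi,\eta]=\big(v\tilde B-\tilde vB-[B,\tilde B],\ [v,\tilde v]\big),\qquad
\{F,G\}=\int\Big\langle J\frac{\delta F}{\delta Q},\frac{\delta G}{\delta Q}\Big\rangle .
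\]
The first bracket is the commutator of the operators $v-B$, and it makes $\fh$ a Lie algebra. Let $\xi,\eta\in\fh$, and put $T=vV_\eta-\tilde vV_\xi-[V_\xi,V_\eta]$. The operator $[D_\xi,D_\eta]=[v,\tilde v]-\ad T$ commutes with $\nabla$. As $\fg$ has no center, it follows that $\nabla T=[v,\tilde v](U)$. Moreover,
\[
T=\big(v\tilde B-\tilde vB-[B,\tilde B]\big)+x(v\tilde f-\tilde vf)A+D_\xi Z_\eta-\big(\tilde vZ_\xi-[\tilde B+x\tilde fA,Z_\xi]\big),
\]
and the last two terms lie in $\cE$. By the uniqueness in \eqref{V}, $T=V_{[\xi,\eta]}$.

Next, $V_\eta^<\in\cE$ and $\nabla V_\eta^<=-K_\eta$ by \eqref{zc}. From \eqref{var}, \eqref{DE} and the injectivity of $\nabla$ on $\cE$, we get $V_\xi'[K_\eta]=-D_\xi V_\eta^<$. Hence
\[
\res\big(V_\eta'[K_\xi]-V_\xi'[K_\eta]\big)=\res\big(vV_\eta^<-\tilde vV_\xi^<-[V_\xi,V_\eta^<]-[V_\xi^<,V_\eta]\big)=\res T .
\]
Here we used that polynomials, and products of two series of negative degree, have no residue. Taking $\fm$-components gives $P_\eta'[K_\xi]-P_\xi'[K_\eta]=P_{[\xi,\eta]}$. Since $P_\xi'$ and $P_\eta'$ are symmetric, the left side is the gradient of $\{H_\xi,H_\eta\}=\int\ip{JP_\xi}{P_\eta}$. Both $\{H_\xi,H_\eta\}$ and $H_{[\xi,\eta]}$ vanish at $Q=0$, so
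\begin{equation}\label{PB}
\{H_\xi,H_\eta\}=H_{[\xi,\eta]}.
\end{equation}

We now derive the trace identity from \eqref{PB}. The element $(0,\partial_\lambda)\in\fh$ has $P=xQ$ and $H=\frac12\int x\ip QQ$. Its bracket with $\xi$ is $\partial_\lambda\xi$, obtained by differentiating $B,f,g$ in $\lambda$. Put
\[
\rho(x)=\int\res\ip{A}{V_\xi}\,dy=\int\ip{A}{\partial_R^{-1}[Q,P_\xi]_\fl}\,dy .
\]
Then \eqref{PB} gives
\[
H_{\partial_\lambda\xi}=\int\ip{x[A,Q]}{P_\xi}=\int x\rho_x\,dx .
\]
The limits of $\rho$ at $\pm\infty$ are $\int\ip{[c,Q]}{P_\xi}$ with $c=R_\pm^*A=-R_\mp A$. Equation \eqref{YB} with $a=A$ shows that $\ad(RA)$ commutes with $R$, so $(c,0)\in\fh$. Also $[B,RA]=R[B,A]=0$, so $[(c,0),\xi]=0$. By \eqref{PB} the two limits equal $\{H_{(c,0)},H_\xi\}=0$. Thus $\rho$ is a Schwartz function, and integration by parts gives $H_{\partial_\lambda\xi}=-\int\rho\,dx$.

It remains to consider independence. Put $L_0=J^{-1}\partial_x$. The part of $K_\xi$ that is linear in $Q$ is the differential operator
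\[
K^{\rm lin}_\xi Q=\sum_kL_0^k\big([B_k+xf_kA,Q]-g_kQ_y\big).
\]
Let $\xi\neq0$, and let $n$ be its degree in $\lambda$. The coefficients of $\partial_x^n\partial_y$ and $\partial_x^n$ are $-g_nJ^{-n}$ and $J^{-n}(\ad B_n+xf_nJ)$. By \eqref{simple} they are not both zero. Being polynomial, they do not both vanish on any open set.

Fix a finite-dimensional subspace of $\fh$ and start from $Q=0$. If some $\xi\neq0$ in the subspace has $K^{\rm lin}_\xi Q=0$, add to $Q$ a compactly supported function that is not annihilated by $K^{\rm lin}_\xi$ and whose support is disjoint from that of $Q$. This strictly reduces the space of such $\xi$. After finitely many steps the map $\xi\mapsto K_\xi^{\rm lin}Q$ is injective, and then so is $\xi\mapsto P_\xi(sQ)$ for small $s\neq0$. Since $P_\xi$ is polynomial, the same holds at generic $Q$. We summarize.

\begin{theorem}\label{T2}
Let $R$ be an $r$-matrix. The map $\xi\mapsto H_\xi$ satisfies \eqref{PB}. Finitely many linearly independent elements of $\fh$ have functionally independent Hamiltonians. For every $\xi\in\fh$ we have the trace identity
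\begin{equation}\label{trace}
H_{\partial_\lambda\xi}=-\int\Big(\int\res\Big\langle V_\xi,\frac{\partial U}{\partial\lambda}\Big\rangle dy\Big)dx .
\end{equation}
\end{theorem}

In $(2+1)$ dimensions the divergence-free polynomial fields are
\[
v_h=h_y\partial_\lambda-h_\lambda\partial_y,\qquad h\in\mathbb C[\lambda,y].
\]
Integrating $B$ and $h$ in $\lambda$, we see that \eqref{trace} gives every Hamiltonian. In $(1+1)$ dimensions it gives every Hamiltonian with $v=0$, and only $\frac12\int x\ip QQ$ has to be added.

Let $R$ be standard, let $h$ be nonconstant, and let $\xi=(B,v_h)$ with $B\in\ft[\lambda,y]$. Since $v_hh=0$ and $\ft$ is abelian, the elements $h^k\xi$ and $(h^k\tau,0)$, with $k\geq0$ and $\tau$ in a basis of $\ft$, lie in $\fh$ and commute. They are linearly independent. For $h=yf(\lambda)$ we have $v_h=f\partial_\lambda-yf_\lambda\partial_y$, whose second coefficient vanishes at $y=0$. The operator $L$ acts at fixed $y$, so \eqref{flow} restricts to that line. This gives the following.

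\begin{corollary}\label{C1}
Let $R$ be standard, $B\in\ft[\lambda,y]$, and $h$ nonconstant. The flow $\xi=(B,v_h)$ belongs to a commuting Hamiltonian hierarchy whose Hamiltonians
\[
H_{h^k\xi},\qquad H_{(h^k\tau,0)}\qquad(k\geq0)
\]
form $1+\operatorname{rank}\fg$ infinite series and are independent and in involution. If $B\in\ft[\lambda]$ and $h=yf(\lambda)$, then $Q(x,0,t)$ satisfies the $(1+1)$-dimensional equation with initial values $B$ and $\lambda_t=f(\lambda)$.
\end{corollary}

\subsection{Necessity of the conditions}
Now let $R$ and $\xi$ be arbitrary, and suppose that $K_\xi$ is Hamiltonian. The form $C_\xi$ is polynomial in $Q$, so each of its homogeneous parts vanishes. We use the parts of degree $0$, $2$ and $4$. The symbol $O(Q^j)$ denotes terms of degree at least $j$.

\smallskip
\emph{Degree $0$.} At $Q=0$ we have $\theta_i=-(\lambda-L_0)^{-1}J^{-1}w_i\in\cS$, so the boundary terms in \eqref{curl} vanish. Writing $\dv v=\sum d_k(y)\lambda^k$, we get
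\[
C_\xi=-\int\Big\langle w_1,\sum_kd_kL_0^kJ^{-1}w_2\Big\rangle .
\]
Hence $\dv v=0$, and only the boundary terms remain in \eqref{curl}.

\smallskip
\emph{The boundary terms.} Put $\mu=Z_\xi^+-Z_\xi^-$, $\sigma_i=\theta_i^+-\theta_i^-$ and $D_0=v-\ad B$. Then
\[
(D\theta_2)^\pm=D_0R_\pm\sigma_2-[R_\pm\mu,R_\pm\sigma_2].
\]
With \eqref{bf}, formula \eqref{curl} becomes
\begin{equation}\label{curl2}
C_\xi=\res\int\Big(\ip{S\mu'[w_1]}{\sigma_2}-\ip{S\mu'[w_2]}{\sigma_1}
+\tfrac12\ip{(D_0R+R^*D_0)\sigma_2}{\sigma_1}-Y(\mu,\sigma_2,\sigma_1)\Big)dy .
\end{equation}
To find the leading terms of $\mu$ and $\sigma_i$, define for $\fm$-valued functions
\[
\Gamma(F,\tilde F)=\int[F,(\lambda-L_0)^{-1}J^{-1}\tilde F]_\fl\,dx,\qquad
M=\tfrac12\Gamma(Q,Q),\qquad M_i=M'[w_i].
\]
We have $[JF,\tilde F]_\fl=-[F,J\tilde F]_\fl$. Together with integration by parts, this shows that $\Gamma$ is symmetric. Therefore
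\[
M_i=\Gamma(Q,w_i),\qquad \Gamma(Q,Q_y)=M_y,\qquad \Gamma(Q,[B,Q])=[B,M].
\]
From $[L_0,xJ]=1$ we get $[xJ,(\lambda-L_0)^{-1}]=\partial_\lambda(\lambda-L_0)^{-1}$. Since $xJ$ is a derivation that annihilates $\fl$, it follows that
\[
\Gamma(xJQ,Q)+\Gamma(Q,xJQ)+\partial_\lambda\Gamma(Q,Q)=0,\qquad\text{that is,}\qquad\Gamma(Q,xJQ)=-M_\lambda .
\]
Now \eqref{solve} and \eqref{Zm} give
\begin{equation}\label{lead}
\mu=-D_0M+O(Q^3),\qquad \sigma_i=-M_i+O(Q^2).
\end{equation}

We claim that, for any $m$, the coefficients of $\lambda^{-1},\dots,\lambda^{-m}$ in $M,M_1,M_2$ can be prescribed independently, as arbitrary compactly supported smooth $\fl$-valued functions of $y$. By \eqref{simple}, $\fl$ has a basis $[e_j,\tilde e_j]$ with $Je_j=\nu_je_j$, $J\tilde e_j=-\nu_j\tilde e_j$ and $\nu_j\neq0$. Choose nonzero smooth functions $\varphi_j(x)$ with support in $(j,j+1)$, and a cutoff $\chi(y)$ equal to $1$ on the supports of the prescribed functions. Take
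\[
Q=\sum_j(\psi_{j0}\,e_j+\chi\varphi_j\,\tilde e_j),\qquad w_i=\sum_j\psi_{ji}\,e_j,
\]
where $\psi_{ji}(x,y)$ has compact support in $(j,j+1)\times\mathbb R$. With $M_0=M$, the coefficient of $\lambda^{-k}$ in $M_i$ is
\[
\chi\sum_j(-\nu_j)^{-k}\Big(\int\psi_{ji}\,\partial_x^{k-1}\varphi_j\,dx\Big)[e_j,\tilde e_j],\qquad i=0,1,2 .
\]
A nonzero function with compact support satisfies no nontrivial linear differential equation with constant coefficients. So the derivatives of $\varphi_j$ are linearly independent, and the claim follows. For large $m$, the remaining coefficients do not affect the residues below. We may thus treat $M,M_1,M_2$ as independent test series of negative degree.

\smallskip
\emph{Degree $2$.} Since $\dv v=0$, the operator $D_0$ is skew for the pairing $\res\int\ip\cdot\cdot\,dy$. Substituting \eqref{lead} into \eqref{curl2}, we find that the part of degree $2$ is
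\[
\res\int\Big\langle\big(-D_0S-SD_0+\tfrac12D_0R+\tfrac12R^*D_0\big)M_2,M_1\Big\rangle dy
=-\frac12\res\int\ip{(RD_0+D_0R^*)M_2}{M_1}\,dy .
\]
Take $M_2=\psi(y)c\lambda^{-1}$ with $c\in\fl$, and let $M_1$ be arbitrary. Then
\begin{equation}\label{deg2}
2(g_k\psi_y-f_{k+1}\psi)Sc-\psi\,\big(R\ad B_k+(\ad B_k)R^*\big)c=0\qquad(k\geq1).
\end{equation}
The values of $\psi$ and $\psi_y$ at a point are independent. So $S=0$ as soon as $\deg_\lambda g\geq1$. Whenever $S=0$, equation \eqref{deg2} says that $[R,\ad B_k]=0$ for $k\geq1$.

\smallskip
\emph{Degree $4$.} Suppose that $S=0$. The term $B_0$ contributes $J^{-1}[B_0,Q]$ to $P_\xi$, and this is the gradient of $\frac12\int\ip{J^{-1}[B_0,Q]}{Q}$. We may therefore assume $B_0=0$. Then $R$ commutes with $D_0$, only the last term of \eqref{curl2} survives, and its part of degree $4$ is
\[
\res\int Y(D_0M,M_2,M_1)\,dy .
\]
Take $M=\psi(y)c\lambda^{-1}$, and take $M_2$ and $M_1$ proportional to $c_2\lambda^{1-k}$ and $c_1\lambda^{-1}$. We obtain
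\begin{equation}\label{deg4}
Y\big((g_k\psi_y-f_{k+1}\psi)c-\psi[B_k,c],\,c_2,\,c_1\big)=0\qquad(k\geq2).
\end{equation}
Hence $Y=0$ if $\deg_\lambda g\geq2$.

Finally, consider $(1+1)$ dimensions with $R=\kappa$ a scalar. Here $f$ is constant, by the part of degree $0$. If $\kappa\neq0$, then \eqref{deg2} shows that $B_k$ is central in $\fl$ for $k\geq1$. If $\kappa=0$, then $Y(a,b,c)=\frac14\ip{[a,b]}{c}$, and \eqref{deg4} gives $[[B_k,\fl],\fl]=0$ for $k\geq2$. As $\fl$ is reductive, these $B_k$ are again central. Combining these results with Theorem \ref{T1} and the remark on $B_0$, we have proved the following.

\begin{theorem}\label{T3}
Let $R\in\operatorname{End}\fl$ and $\xi=(B,v)$.
\begin{enumerate}
\item[(i)] If $K_\xi$ is Hamiltonian, then $\dv v=0$.
\item[(ii)] If $R$ is an $r$-matrix, then $K_\xi$ is Hamiltonian if and only if $\dv v=0$ and $[R,\ad B_k]=0$ for all $k\geq1$.
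\item[(iii)] If $\deg_\lambda g\geq2$, then $K_\xi$ is Hamiltonian if and only if $R$ is an $r$-matrix and the conditions in {\rm(ii)} hold.
\item[(iv)] In $(1+1)$ dimensions, if $R$ is a scalar and $K_\xi$ is Hamiltonian, then $B_k$ is central in $\fl$ for all $k\geq2$.
\end{enumerate}
\end{theorem}

\section{Two Nonisospectral Integrable Systems on the Lie Algebra $\mathfrak{sp}(2N)$}\label{S3}
Take $\fg=\mathfrak{sp}(2N)$ with the form $\tr(X\tilde X)$, and
\[
A=\begin{pmatrix}I_N&0\\0&-I_N\end{pmatrix},\qquad
U=\begin{pmatrix}\lambda I_N&q\\r&-\lambda I_N\end{pmatrix},\qquad
V=\begin{pmatrix}a&b\\c&-a^{T}\end{pmatrix},
\]
where $q,r,b,c$ are symmetric $N\times N$ matrices. Then $\fl\cong\mathfrak{gl}(N)$ through the block $a$. The stationary equation \eqref{stat} reads
\begin{equation}\label{spstat}
\begin{cases}
a_x=fI_N+qc-br,\\
b_x=gq_y+2\lambda b-aq-qa^T,\\
c_x=gr_y-2\lambda c+ra+a^Tr .
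\end{cases}
\end{equation}
We use the standard $r$-matrix. This means that
\begin{equation}\label{tri}
(\partial_R^{-1}F)_{ij}=
\begin{cases}
\int_{-\infty}^xF_{ij}\,dx,&i<j,\\[2pt]
\frac12\big(\int_{-\infty}^x-\int_x^\infty\big)F_{ii}\,dx,&i=j,\\[2pt]
-\int_x^\infty F_{ij}\,dx,&i>j .
\end{cases}
\end{equation}
The recurrence operator \eqref{L} becomes
\[
L\binom bc=\frac12\binom{b_x+aq+qa^T}{-c_x+ra+a^Tr},\qquad a=\partial_R^{-1}(qc-br).
\]
For $B_k=\diag(\Lambda_k,-\Lambda_k)$ with $\Lambda_k$ diagonal, the hierarchy \eqref{flow} is
\begin{equation}\label{spflow}
\binom{q_t}{-r_t}=\sum_{k\geq0}L^k\binom{\Lambda_kq+q\Lambda_k+2xf_kq-g_kq_y}{\Lambda_kr+r\Lambda_k+2xf_kr+g_kr_y}.
\end{equation}
The Hamiltonian form is $q_t=2\,\delta H/\delta r$, $r_t=-2\,\delta H/\delta q$, where the gradients are symmetric matrices paired by the trace.

\subsection{Soliton hierarchy associated with $\mathfrak{sp}(2N)$ in $(1+1)$ dimensions}
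Take the data
\[
B=\lambda^n\diag(\Lambda,-\Lambda),\qquad \Lambda=\diag(\alpha_1(t),\dots,\alpha_N(t)),\qquad f=\sum_{i=1}^nz_i(t)\lambda^{n-i}.
\]
For $N=3$ and
\[
q=\begin{pmatrix}u_5&u_7&u_1\\u_7&u_3&u_9\\u_1&u_9&u_{11}\end{pmatrix},\qquad
r=\begin{pmatrix}u_6&u_8&u_2\\u_8&u_4&u_{10}\\u_2&u_{10}&u_{12}\end{pmatrix},\qquad
\Lambda=\diag(\alpha,\beta,\gamma),
\]
system \eqref{spflow} is the hierarchy (2.4) of Ref.~\cite{BYRZ}, where $\partial^{-1}$ is left unspecified. By Theorem \ref{T3}(i), its $n$-th flow is not Hamiltonian for any $R$ if $z_i\neq0$ for some $i<n$. By Theorem \ref{T3}(iv), a single $\partial^{-1}$ of the form \eqref{inv} for all entries also fails when $n\geq2$ and the $\alpha_j$ are not all equal.

With the choice \eqref{tri}, the $n$-th flow is Hamiltonian for all $\Lambda$, provided that $z_1=\dots=z_{n-1}=0$. Let $a_i$ be the coefficient of $\lambda^{-i}$ in the solution \eqref{V} of \eqref{spstat} with $B=\diag(\Lambda,-\Lambda)$ and $v=0$. The trace identity \eqref{trace} gives
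\[
H=H_n^\Lambda+z_n\int x\tr(qr)\,dx,\qquad H_n^\Lambda=-\frac2{n+1}\int\tr a_{n+2}\,dx .
\]
By \eqref{PB}, $\{H_m^\Lambda,H_n^{\tilde\Lambda}\}=0$ for all $m,n$ and all diagonal $\Lambda,\tilde\Lambda$. So there are $N$ independent commuting series. The local hierarchy of Ref.~\cite{FK} is the single series $\Lambda=I_N$.

If $\zeta_t=z_n$, then $\eta=(\lambda-\zeta)^m\diag(\tilde\Lambda,-\tilde\Lambda)$, with $\tilde\Lambda$ constant, satisfies $\eta_t+[\xi,\eta]=0$. The functionals $H_\eta$ are thus $N$ series of commuting integrals of the nonisospectral flow, for arbitrary $\alpha_j(t)$ and $z_n(t)$.

For $n=1$ the system is
\begin{align*}
q_t&=\tfrac12(\Lambda q_x+q_x\Lambda)+Wq+qW^T+2z_1xq,\\
r_t&=\tfrac12(\Lambda r_x+r_x\Lambda)-rW-W^Tr-2z_1xr,
\end{align*}
with
\[
W=\tfrac12\partial_R^{-1}[qr,\Lambda],\qquad H=\int\tr\big(\tfrac12\Lambda q_xr+\tfrac12Wqr+z_1xqr\big)dx .
\]

\subsection{Soliton hierarchy associated with $\mathfrak{sp}(2N)$ in $(2+1)$ dimensions}
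The $(2+1)$-dimensional Lax pair of Ref.~\cite{BYRZ} involves only the derivatives $\partial_y-\partial_x$ and $\partial_t-\partial_x$. In the coordinates $(y,t,x+y+t)$ it is a $(1+1)$-dimensional pair with a parameter. We use \eqref{lax} instead, with
\[
f=h_y,\qquad g=-h_\lambda,\qquad h\in\mathbb C[\lambda,y].
\]
By Theorems \ref{T1} and \ref{T2}, all the systems \eqref{spflow} obtained in this way are Hamiltonian, with Hamiltonians given by \eqref{trace}.

The choice $v=\lambda^n\partial_y$ gives the breaking soliton hierarchy of $\mathfrak{sp}(2N)$, which is therefore involutive, and bi-Hamiltonian for $n\geq1$. The choice $h=yf(\lambda)$ gives a Hamiltonian extension of every $(1+1)$-dimensional flow above, with all the $z_i$ present. For constant coefficients and $f\neq0$, Corollary \ref{C1} supplies $N+1$ series of integrals in involution. If $\deg f\geq3$, Theorem \ref{T3}(iii) shows that the extension is Hamiltonian only when $\partial^{-1}$ comes from an $r$-matrix.

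As an example take $B=0$ and $h=y\lambda^2$, so that $\lambda_t-2y\lambda\lambda_y=\lambda^2$. Then \eqref{spflow} becomes
\begin{align*}
q_t&=\tfrac12(xq)_{xx}+yq_{xy}-xqrq-\tfrac12(Wq+qW^T),\\
r_t&=-\tfrac12(xr)_{xx}-yr_{xy}+xrqr+\tfrac12(rW+W^Tr),
\end{align*}
with
\[
W=\partial_R^{-1}\big(qr+2y(qr)_y\big),\qquad
H=\frac14\iint\tr\big(r(xq)_{xx}+2yrq_{xy}-x(qr)^2-Wqr\big)dx\,dy .
\]
On the line $y=0$ this is the matrix Schr\"odinger system with $\lambda_t=\lambda^2$, which by itself is not Hamiltonian for $J$.

\section{Nonisospectral Integrable Systems on the Lie Algebra $\mathfrak{Gsp}(2N)$}\label{S4}
The generalized algebra $\mathfrak{Gsp}(6)$ of Ref.~\cite{BYRZ} is obtained by multiplying some root vectors of $\mathfrak{sp}(6)$ by a parameter $\epsilon$. For any $N$, the corresponding spectral matrix is
\[
U^\epsilon=\begin{pmatrix}\lambda I_N&\epsilon q\\r&-\lambda I_N\end{pmatrix}.
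\]
For $\epsilon\neq0$, its hierarchies are obtained from \eqref{spflow} by the substitution $q\mapsto\epsilon q$. Hence Theorem \ref{T3} applies without change. For $\xi\in\fh$ define
\[
H_\xi^\epsilon(q,r)=\epsilon^{-1}H_\xi(\epsilon q,r).
\]
By \eqref{PB}, $H_\xi$ commutes with $H_{(A,0)}=\int\tr(qr)$. So each of its homogeneous terms has the same positive degree in $q$ and in $r$, and $H_\xi^\epsilon$ is a polynomial in $\epsilon$. The chain rule gives
\[
q_t=2\frac{\delta H_\xi^\epsilon}{\delta r},\qquad r_t=-2\frac{\delta H_\xi^\epsilon}{\delta q},\qquad
\{H_\xi^\epsilon,H_\eta^\epsilon\}=H^\epsilon_{[\xi,\eta]}.
\]
These identities are polynomial in $\epsilon$. They therefore remain valid at $\epsilon=0$, where the flows become linear. We thus obtain Hamiltonian hierarchies on $\mathfrak{Gsp}(2N)$, in both $(1+1)$ and $(2+1)$ dimensions, with one Poisson operator for all values of $\epsilon$.

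\end{document}
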